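\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lipz}{\operatorname{Lip}_0}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\id}{\operatorname{Id}}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Lipschitz and linear numerical indices via finite averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz numerical index, numerical index with respect to an operator, linearization of Lipschitz maps}
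\subjclass[2020]{Primary 47A12; Secondary 46B04, 46B20}

\begin{abstract}
Choi, Han, and Jung proved that a norm-one operator $G\colon X\to Y$ between real Banach spaces satisfies
\[
n_{G^*}(Y^*,X^*)\le n_{L,G}(X,Y)\le n_G(X,Y),
\]
and that the last two indices agree if $X$ is separable or $Y$ is $1$-complemented in $Y^{**}$. We give a short, self-contained proof of their theorem. The difference quotients of a Lipschitz map are averaged over finite grids near a segment, and a telescoping sum shows that the averages are asymptotically additive. The proof uses no integration, differentiation, or invariant means.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

All Banach spaces in this note are real and nonzero. The symbols $B_X$ and $S_X$ stand for the closed unit ball and the unit sphere of $X$, and $\Lin(X,Y)$ for the bounded linear operators from $X$ to $Y$. The space $\Lipz(X,Y)$ consists of the Lipschitz maps $f\colon X\to Y$ that vanish at the origin, normed by the least Lipschitz constant $\|f\|_L$. We write $J$ for the natural embedding of $Y$ into $Y^{**}$. Thus $Y$ is \emph{$1$-complemented in its bidual} exactly when some norm-one operator $Q\colon Y^{**}\to Y$ satisfies $QJ=\id_Y$.

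The classical numerical index $n(X)$ has been generalized in two directions. Ardalani \cite{Ard} and Kadets, Mart\'in, Mer\'i, P\'erez, and Quero \cite{KMMPQ} studied an index $n_G(X,Y)$ in which a norm-one operator $G$ takes the role of the identity. Wang, Huang, and Tan \cite{WHT} studied an index $n_L(X)$ in which the infimum runs over Lipschitz maps. P\'erez-Hern\'andez \cite{PH} showed that $n_L(X)=n(X)$ for separable spaces and for dual spaces. Choi, Han, and Jung \cite{CHJ} then combined the two generalizations and extended his results to every $G$. Our purpose is to give an elementary proof of their comparison theorem.

\subsection{The numerical radii and indices with respect to $G$}

We need the definitions of \cite{CHJ} only for a linear reference map.

\begin{definition}
Let $G\in S_{\Lin(X,Y)}$ and $0<\delta<1$, and put
\[
\Pi_G(\delta)=\{(x,y^*)\in S_X\times S_{Y^*}: y^*(Gx)>1-\delta\}.
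\]
For $T\in\Lin(X,Y)$ and $f\in\Lipz(X,Y)$, let
\begin{align*}
\nu_G^\delta(T)&=\sup\{|y^*(Tx)|:(x,y^*)\in\Pi_G(\delta)\},\\
\nu_{L,G}^\delta(f)&=\sup\left\{\frac{|y^*(f(p)-f(q))|}{\|p-q\|}: p\ne q,\ \left(\frac{p-q}{\|p-q\|},y^*\right)\in\Pi_G(\delta)\right\}.
\end{align*}
The \emph{numerical radii} are $\nu_G(T)=\inf_\delta\nu_G^\delta(T)$ and $\nu_{L,G}(f)=\inf_\delta\nu_{L,G}^\delta(f)$. The \emph{numerical indices} are
\[
n_G(X,Y)=\inf_{\|T\|=1}\nu_G(T)
\quad\text{and}\quad
n_{L,G}(X,Y)=\inf_{\|f\|_L=1}\nu_{L,G}(f).
\]
\end{definition}

Both radii are positively homogeneous. They coincide on linear operators, since $(p-q)/\|p-q\|$ runs through $S_X$. Therefore
\begin{equation}\label{eq:upper}
n_{L,G}(X,Y)\le n_G(X,Y).
\end{equation}

\subsection{Main result}

The following is the comparison theorem displayed in the abstract of \cite{CHJ}. It is the last of the five theorems in the introduction of that paper; the other four are independent of it and are not treated here.

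\begin{maintheorem}[Choi, Han, and Jung]\label{thm:main}
Suppose that $G\colon X\to Y$ is a norm-one operator between real Banach spaces.
\begin{enumerate}
\item[\textup{(a)}] Each $f\in\Lipz(X,Y)$ satisfies $n_{G^*}(Y^*,X^*)\|f\|_L\le\nu_{L,G}(f)$. Hence
\[
n_{G^*}(Y^*,X^*)\le n_{L,G}(X,Y)\le n_G(X,Y).
\]
\item[\textup{(b)}] The equality $n_{L,G}(X,Y)=n_G(X,Y)$ holds when $X$ is separable, and also when $Y$ is $1$-complemented in its bidual.
\end{enumerate}
\end{maintheorem}

For $G=\id_X$, the three indices in (a) are $n(X^*)$, $n_L(X)$, and $n(X)$; see \cite[Section~1]{CHJ}.

The proof in \cite[Section~7]{CHJ} follows \cite{PH}. For separable domains, it convolves $f$ with a Gaussian measure and uses the weak G\^ateaux differentiability of the convolution, a result from \cite{GK}. For complemented targets, it smooths $f$ along a separable subspace, blows it up along an ultrafilter, and applies two invariant means in succession. The numerical radius has to be controlled through each of these operations.

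We replace them by one finite average, \eqref{eq:average}. The telescoping identity \eqref{eq:telescope} shows at once that these averages have a pointwise convergent subsequence, that the limit is linear, and that it nearly reproduces a prescribed increment of $f$. Numerical radii enter only at the end, through one lemma that covers all cases of the theorem. Besides the Hahn--Banach, Banach--Alaoglu, and Tychonoff theorems, we use only Mazur's theorem: \emph{in a Banach space, the closed convex hull of a compact set is compact} \cite[Theorem~V.2.6]{DS}.

The closest precedent for the construction is the lifting theorem of Godefroy and Kalton \cite[Theorem~3.1]{GK}; see also \cite[Theorem~4.2.1]{BL}, and \cite[Theorem~7.1]{GLZ} with the elementary version cited there. The idea of averaging over a cube spanned by a summable sequence is theirs. They integrate over the cube and obtain linearity by differentiation. We sum over a finite grid in a thin cube and obtain linearity from the estimate that makes large boxes F{\o}lner sets in an abelian group. Linearization with values in the bidual goes back to Lindenstrauss \cite{Lin}, and we reach it by the standard compactness argument over finite-dimensional subspaces. None of these results is assumed below.

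\section{Linearization by finite averages}

In this section we associate with a Lipschitz map $f$ a linear operator that keeps one chosen increment of $f$ and inherits all bounds on the norms $\|G+tf\|_L$.

\subsection{Separable domains}

\begin{proposition}\label{prop:separable}
Let $X$ and $Y$ be Banach spaces with $X$ separable, and let $f\in\Lipz(X,Y)$ with $\|f\|_L\le1$. Given $p\ne q$ in $X$ and $\varepsilon>0$, there is $T\in\Lin(X,Y)$ such that
\begin{enumerate}
\item[\textup{(a)}] $\|T(p-q)-(f(p)-f(q))\|\le2\varepsilon$;
\item[\textup{(b)}] $\|G+tT\|\le\|G+tf\|_L$ for all $G\in\Lin(X,Y)$ and $t\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the averages.} Put $u_1=p-q$. Dividing each term of a dense sequence in $X$ by a large positive integer, we obtain $u_2,u_3,\ldots$ with $\sum_{i\ge2}\|u_i\|\le\varepsilon$. The set $D$ of finite sums of the $u_i$, with repetitions allowed, contains the original sequence and so is dense in $X$. The set
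\[
C=\Bigl\{q+\sum_{i\ge1}s_iu_i:0\le s_i\le1\Bigr\}
\]
is compact, being a continuous image of $[0,1]^{\N}$. For $N\in\N$ and $k\in\{0,\ldots,N-1\}^N$, let
\[
z_k=q+\frac{k_1u_1+\cdots+k_Nu_N}{N}\in C,
\]
and define
\begin{equation}\label{eq:average}
f_N(x)=\frac1{N^N}\sum_k N\Bigl[f\Bigl(z_k+\frac xN\Bigr)-f(z_k)\Bigr]\qquad(x\in X).
\end{equation}
Replacing a map $h$ by $x\mapsto N[h(z+x/N)-h(z)]$ preserves its Lipschitz constant and leaves linear maps unchanged. Applying this to $h=G+tf$ and averaging, we get
\begin{equation}\label{eq:contraction}
\|G+tf_N\|_L\le\|G+tf\|_L\qquad(G\in\Lin(X,Y),\ t\in\R).
\end{equation}
In particular, $f_N$ is $1$-Lipschitz. Also, $f_N(0)=0$.

\emph{Step 2: telescoping.} Let $i\le N$ and $x\in X$. By \eqref{eq:average},
\[
f_N(x+u_i)-f_N(x)=\frac1{N^{N-1}}\sum_k\Bigl[f\Bigl(z_k+\frac{u_i}N+\frac xN\Bigr)-f\Bigl(z_k+\frac xN\Bigr)\Bigr].
\]
Adding $u_i/N$ to $z_k$ amounts to raising $k_i$ by one. The sum over $k_i$ therefore telescopes, and
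\begin{equation}\label{eq:telescope}
f_N(x+u_i)-f_N(x)=\frac1{N^{N-1}}\sum_{k:\,k_i=0}\Bigl[f\Bigl(z_k+u_i+\frac xN\Bigr)-f\Bigl(z_k+\frac xN\Bigr)\Bigr].
\end{equation}
The sum has $N^{N-1}$ terms, so the right-hand side is an average. This has three consequences.
\begin{enumerate}
\item[(i)] Taking $x=0$, we see that $f_N(u_i)$ lies in the convex hull of the compact set $\{f(z+u_i)-f(z):z\in C\}$, which does not depend on $N$.
\item[(ii)] Each bracket in \eqref{eq:telescope} is within $2\|x\|/N$ of its value at $x=0$. Hence
\[
\|f_N(x+u_i)-f_N(x)-f_N(u_i)\|\le\frac{2\|x\|}{N}.
\]
\item[(iii)] If $k_1=0$, then $\|z_k-q\|=\|z_k+u_1-p\|\le\varepsilon$. Taking $i=1$ and $x=0$, we obtain
\[
\|f_N(p-q)-(f(p)-f(q))\|\le2\varepsilon.
\]
\end{enumerate}

\emph{Step 3: the limit.} By (i), Mazur's theorem, and a diagonal argument, we may pass to a subsequence along which $f_N(u_i)$ converges in norm for every $i$. By (ii), whenever $f_N(x)$ converges, so does $f_N(x+u_i)$, and its limit is $\lim f_N(x)+\lim f_N(u_i)$. Induction on the number of summands shows that $f_N$ converges at each point of $D$ and that the limit is additive on $D$.

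Since the $f_N$ are $1$-Lipschitz, $D$ is dense, and $Y$ is complete, they converge at each point of $X$ to a $1$-Lipschitz map $T\colon X\to Y$. By continuity, $T$ is additive on $X$. A continuous additive map between real Banach spaces is linear. Finally, (iii) and \eqref{eq:contraction} pass to the pointwise limit and give (a) and (b).
\end{proof}

\subsection{Arbitrary domains}

Separability can be dropped if the operator is allowed to take values in $Y^{**}$.

\begin{proposition}\label{prop:bidual}
Let $X$ and $Y$ be Banach spaces, and let $f\in\Lipz(X,Y)$ with $\|f\|_L\le1$. Given $p\ne q$ in $X$, there is $A\in\Lin(X,Y^{**})$ such that
\begin{enumerate}
\item[\textup{(a)}] $A(p-q)=J(f(p)-f(q))$;
\item[\textup{(b)}] $\|JG+tA\|\le\|G+tf\|_L$ for all $G\in\Lin(X,Y)$ and $t\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Direct the finite sets $F\subseteq X$ containing $p$ and $q$ by inclusion. For each $F$, apply Proposition~\ref{prop:separable} to the restriction of $f$ to $\spann F$, with $\varepsilon=1/|F|$. This gives $T_F\colon\spann F\to Y$, and $\|T_F\|\le1$ by the case $G=0$ of part (b) there. Put $A_F(x)=JT_Fx$ for $x\in\spann F$, and $A_F(x)=0$ otherwise.

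The net $(A_F)$ lies in $\prod_{x\in X}\|x\|B_{Y^{**}}$, which is compact in the product of the weak-star topologies. Let $A$ be the limit of a subnet. Any two vectors eventually belong to $\spann F$, so $A$ is linear. Since $|F|\to\infty$, part (a) follows from Proposition~\ref{prop:separable}(a). For fixed $x$, $G$, and $t$, Proposition~\ref{prop:separable}(b) shows that eventually
\[
\|JGx+tA_F(x)\|\le\|G+tf\|_L\|x\|.
\]
Closed balls of $Y^{**}$ are weak-star closed, so (b) follows.
\end{proof}

\section{Comparison of the numerical indices}

\subsection{From norms to numerical radii}

The next lemma is a form of the familiar description of numerical radii by one-sided derivatives of the norm; compare \cite[Section~2]{KMMPQ}. We prove it from the definitions.

\begin{lemma}\label{lem:radius}
Let $G\in S_{\Lin(X,Y)}$, and let $f\in\Lipz(X,Y)$ with $\|f\|_L=1$. Let $U$ and $V$ be Banach spaces, and suppose that $H\in S_{\Lin(U,V)}$ and $R\in\Lin(U,V)$ satisfy
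\[
\|H+tR\|\le\|G+tf\|_L\qquad(t\in\R).
\]
Then $n_H(U,V)\|R\|\le\nu_H(R)\le\nu_{L,G}(f)$.
\end{lemma}

\begin{proof}
The first inequality holds by homogeneity. For the second, fix $0<\delta<1$. The norm $\|G\pm\delta f\|_L$ is the supremum of
\[
y^*(Gx)\pm\delta\,\frac{y^*(f(p)-f(q))}{\|p-q\|},
\qquad\text{where } x=\frac{p-q}{\|p-q\|},
\]
over $p\ne q$ and $y^*\in S_{Y^*}$. This number is at most $1+\delta\nu_{L,G}^\delta(f)$ if $(x,y^*)\in\Pi_G(\delta)$, and at most $(1-\delta)+\delta=1$ otherwise. Hence, for $0<\eta<1$ and $(u,v^*)\in\Pi_H(\eta)$,
\[
1-\eta+\delta|v^*(Ru)|\le\max_\pm\|H\pm\delta R\|\le\max_\pm\|G\pm\delta f\|_L\le1+\delta\nu_{L,G}^\delta(f).
\]
Thus $\nu_H(R)\le\nu_H^\eta(R)\le\nu_{L,G}^\delta(f)+\eta/\delta$. Let $\eta\to0$ and then take the infimum over $\delta$.
\end{proof}

\subsection{The duality bound and the cases of equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
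Fix $f\in\Lipz(X,Y)$ with $\|f\|_L=1$ and a number $0<c<1$. Choose $p\ne q$ such that
\[
\|f(p)-f(q)\|>c\|p-q\|,
\]
and let $A$ be given by Proposition~\ref{prop:bidual}. Then $\|A\|>c$.

(a) Define $R\in\Lin(Y^*,X^*)$ by $(Ry^*)(x)=(Ax)(y^*)$. Then $\|R\|=\|A\|>c$ and, for $t\in\R$,
\[
\|G^*+tR\|=\sup_{x\in B_X,\ y^*\in B_{Y^*}}|y^*(Gx)+t(Ax)(y^*)|=\|JG+tA\|\le\|G+tf\|_L.
\]
Lemma~\ref{lem:radius} with $H=G^*$ gives $c\,n_{G^*}(Y^*,X^*)\le\nu_{L,G}(f)$. Letting $c\to1$ and using homogeneity proves the first assertion. The second follows from it and \eqref{eq:upper}.

(b) In either case there is $T\in\Lin(X,Y)$ with
\[
\|T\|>c\quad\text{and}\quad\|G+tT\|\le\|G+tf\|_L\qquad(t\in\R).
\]
If $X$ is separable, apply Proposition~\ref{prop:separable} with $2\varepsilon<\|f(p)-f(q)\|-c\|p-q\|$. If $Q\colon Y^{**}\to Y$ has norm one and $QJ=\id_Y$, take $T=QA$; then $T(p-q)=f(p)-f(q)$ and $G+tT=Q(JG+tA)$.

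Lemma~\ref{lem:radius} with $H=G$ and $R=T$ now gives $c\,n_G(X,Y)\le\nu_{L,G}(f)$. Letting $c\to1$ and taking the infimum over $f$, we obtain $n_G(X,Y)\le n_{L,G}(X,Y)$. The reverse inequality is \eqref{eq:upper}.
\end{proof}

\begin{remark}
Real scalars are needed in Step~3 of Proposition~\ref{prop:separable}, where additivity and continuity yield linearity. Over the complex field the limit is only real-linear, and the theorem itself fails: the two-dimensional complex Hilbert space has numerical index $1/2$ and Lipschitz numerical index $0$ \cite{PH}.
\end{remark}

\end{document}
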